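\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\AGL{\operatorname{AGL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The relation group conjecture fails]{The relation group conjecture fails in every degree divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite permutation group is $k$-representable if it is the symmetry group of a Boolean function with at most $k$ values. Clote and Kranakis asserted in 1991 that every group representable in this way is $2$-representable. Kisielewicz showed that the regular Klein four-group needs three values, and Grech and Kisielewicz conjectured that there are only a few such exceptions. We disprove their conjecture. In every degree $n$ divisible by four we construct a transitive group that needs exactly three values. If intransitive groups are allowed, there are $2^{\Theta(n^2)}$ exceptions in each such degree, and every finite group is a quotient of an exception. The construction also gives primitive $2$-closed groups that are not the automorphism group of any digraph: affine groups of every rank at least six, and groups of product type of unbounded rank. We show that $\lfloor n/2\rfloor+1$ values always suffice, and ask whether three do.
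\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a finite set. A \emph{$k$-valued Boolean function} on $\Omega$ is a function $f$ on the power set $2^\Omega$ that takes at most $k$ values. Its \emph{symmetry group} is
\[
S(f)=\{g\in\Sym(\Omega)\mid f(U^g)=f(U)\text{ for all }U\subseteq\Omega\}.
\]
A group $G\le\Sym(\Omega)$ is \emph{$k$-representable} if $G=S(f)$ for such a function $f$. The $2$-representable groups are the automorphism groups of hypergraphs, and are also called \emph{relation groups}. The groups that are $k$-representable for some $k$ are the \emph{orbit closed} groups: those $G$ that contain every permutation preserving each $G$-orbit on $2^\Omega$.

Clote and Kranakis \cite{CK} studied these groups in connection with parallel complexity, and stated that every orbit closed group is a relation group. Kisielewicz \cite{K} found that this fails for the Klein four-group $V_4$ acting regularly on four points. This group has three orbits on $2$-subsets. A function with two values must agree on two of them, and is then preserved by a dihedral group of order $8$. The example left open how far the statement of Clote and Kranakis is from the truth. Grech and Kisielewicz \cite{GK23} proposed the following answer, which we call the relation group conjecture.

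\begin{conj}\label{gkconj}
Apart from a few exceptions, every finite orbit closed permutation group is a relation group.
\end{conj}

Our main result shows that there are infinitely many exceptions, even among transitive groups.

\begin{thm}\label{mainthm}
For every positive integer $n$ divisible by $4$, there is a transitive permutation group of degree $n$ that is $3$-representable, and hence orbit closed, but is not a relation group.
\end{thm}

The groups have a short description. Take $r=n/4$ copies of the field $\F_4$, apply a map $z\mapsto a_iz+b_i$ to the $i$th copy, subject to $a_1\cdots a_r=1$, and then permute the copies. For $r=1$ this is $V_4$, and for $r=2$ it is a group of order $96$ and degree $8$. By restricting the permutations of the copies we obtain many more exceptions.

\begin{thm}\label{manythm}
Let $\mathcal E$ be the class of finite permutation groups that are $3$-representable but are not relation groups.
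\begin{enumerate}
\item[(i)] Every finite group is the quotient of a member of $\mathcal E$ by a metabelian normal subgroup.
\item[(ii)] For $n$ divisible by $4$, at least $2^{(1/256-o(1))n^2}$ conjugacy classes of subgroups of $S_n$ lie in $\mathcal E$.
\end{enumerate}
\end{thm}

Pyber \cite{P} proved that $S_n$ has at most $2^{O(n^2)}$ subgroups, so the exponent in (ii) is best possible up to a constant factor.

We prove both theorems in Section~\ref{sec:boolean}, by a method with a parallel in the recent disproof of the common neighbour conjectures for Saxl graphs by Rizzoli and Thomas \cite{RT}. They describe the orbits of a wreath product by words in the orbits of a small group, count the orbits of one distinguished kind, and choose the product so that only one of these is left. An obstruction in the small group, which further distinguished orbits would destroy, then persists in arbitrarily large degree. Their distinguished orbits are the regular ones, and they reduce the count to one by adjusting the degree of the top group. Ours are the orbits that split on passing to a subgroup, and we keep the count at one by summing a homomorphism over the coordinates.

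Conjecture~\ref{gkconj} was supported by several positive results. Dalla Volta and Siemons \cite{DS} proved that every primitive group of degree at least $11$, other than the alternating group, is a relation group, and obtained the same conclusion for many imprimitive groups. Grech and Kisielewicz treated subgroups of direct sums of regular groups, including all abelian groups, in \cite{GK14}, and studied simple groups in \cite{GK23}. The idea of seeking further exceptions among wreath products involving $V_4$ appears in \cite{DS}. The full wreath product $V_4\wr S_r$ is a relation group when $r\ge2$, however (Proposition~\ref{fullwreath}), and as far as we know no infinite family of exceptions had been established.

There is a parallel problem for ordered pairs. A group $G\le\Sym(\Omega)$ is \emph{$2$-closed} if it contains every permutation preserving each of its \emph{orbitals}, that is, its orbits on $\Omega^2$. For transitive $G$, the number of orbitals is the \emph{rank}. Alspach \cite{A} asked which $2$-closed groups are automorphism groups of digraphs. Giudici, Morgan and Zhou \cite{GMZ} found infinite families of primitive $2$-closed groups of rank four that are not, and Bamberg, Giudici and Smith \cite{BGS} extended their construction to some larger ranks. These groups are affine and their ranks are bounded. In Sections~\ref{sec:affine} and~\ref{sec:product} we remove both restrictions.

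\begin{thm}\label{digraphthm}
There are primitive $2$-closed groups that are not the automorphism group of any digraph in each of the following classes:
\begin{enumerate}
\item[(i)] affine groups of any prescribed rank $s\ge6$;
\item[(ii)] groups of product type of arbitrarily large rank.
\end{enumerate}
\end{thm}

All the groups in Theorems~\ref{mainthm} and~\ref{manythm} need exactly three values. In Section~\ref{sec:upper} we observe that an orbit closed group of degree $n$ never needs more than $\lfloor n/2\rfloor+1$. We have not found a group that needs four, and we do not settle the following question.

\begin{ques}\label{threeq}
Is every orbit closed permutation group $3$-representable? Is there at least an absolute constant $k$ such that every orbit closed group is $k$-representable?
\end{ques}

\section{Preliminaries}\label{sec:prelim}

Here we set up the wreath product construction on which all three families are based. Groups and sets are finite, groups act on the right, and $[r]=\{1,\dots,r\}$.

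Let a group $X$ act on a set $\Lambda$, and let $Q\le S_r$. The wreath product $X\wr Q$ acts on the set $\Lambda^r$ of \emph{words}: the element $(x_1,\dots,x_r)\sigma$ applies $x_i$ to the $i$th entry and moves the result to position $i^\sigma$. We need two instances, both with $X\le\Sym(\Delta)$. If $\Lambda=2^\Delta$, then the words are the subsets of $\Delta\times[r]$, with $X\wr Q$ in its imprimitive action. If $\Lambda=\Delta^2$, then the words are the ordered pairs of points of $\Delta^r$, with $X\wr Q$ in product action.

Let $A$ be one of the groups $C_3$ and $C_2^2$, written additively. In both cases $|A|\,|\Aut(A)|=|A|!$, so every permutation of $A$ has the form
\begin{equation}\label{eq:affine}
a\mapsto a^\alpha+b\qquad(\alpha\in\Aut(A),\ b\in A).
\end{equation}
A \emph{seed} for the action of $X$ on $\Lambda$ consists of an $X$-orbit $\Lambda_0\subseteq\Lambda$ and a surjection $\pi:\Lambda_0\to A$ with the following properties.
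\begin{enumerate}
\item[(S1)] The group $X$ permutes the fibres of $\pi$, and the resulting homomorphism $X\to\Sym(A)$ is surjective.
\item[(S2)] The kernel $K$ of this homomorphism is transitive on each fibre of $\pi$, and on each $X$-orbit other than $\Lambda_0$.
\end{enumerate}
Thus $\Lambda_0$ is the only $X$-orbit that splits under $K$.

Fix a seed. Let $T\le X$ consist of the elements that induce translations of $A$, and for $x\in T$ define $\theta(x)\in A$ by
\[
\pi(\lambda^x)=\pi(\lambda)+\theta(x)\qquad(\lambda\in\Lambda_0).
\]
Then $\theta:T\to A$ is a surjective homomorphism with kernel $K$. Since $A$ is abelian, the map
\[
\Theta:T\wr Q\to A,\qquad (x_1,\dots,x_r)\sigma\mapsto\theta(x_1)+\dots+\theta(x_r)
\]
is also a homomorphism. We define
\begin{equation}\label{eq:group}
G_Q=\ker\Theta,
\end{equation}
and note that $K\wr Q\le G_Q$. For $\lambda=(\lambda_1,\dots,\lambda_r)\in\Lambda_0^r$ and $a\in A$, put
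\[
\Pi(\lambda)=\pi(\lambda_1)+\dots+\pi(\lambda_r),
\qquad
\Gamma_a=\{\lambda\in\Lambda_0^r\mid\Pi(\lambda)=a\}.
\]
Each $\Gamma_a$ is nonempty, because $\pi$ is surjective.

The first result shows that exactly one orbit of $X\wr Q$ splits under $G_Q$, whatever the choice of $r$ and $Q$. It plays the part that the count of regular orbitals plays in \cite[Section~2]{RT}.

\begin{prop}\label{orbits}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] The $G_Q$-orbits on $\Lambda_0^r$ are the sets $\Gamma_a$, for $a\in A$.
\item[(ii)] Every orbit of $X\wr Q$ on $\Lambda^r\setminus\Lambda_0^r$ is a single $G_Q$-orbit.
\item[(iii)] Every permutation of the sets $\Gamma_a$ is induced by an element of $X^r$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $T$ is transitive on the set of fibres of $\pi$ and contains $K$. By (S2) it is therefore transitive on every $X$-orbit, so $T\wr Q$ and $X\wr Q$ have the same orbits on words. In particular, $T\wr Q$ is transitive on $\Lambda_0^r$. For $\lambda\in\Lambda_0^r$ and $g\in T\wr Q$ we have
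\[
\Pi(\lambda^g)=\Pi(\lambda)+\Theta(g).
\]
Hence $\lambda$ and $\lambda^g$ lie in the same set $\Gamma_a$ if and only if $g\in G_Q$, which proves (i).

Now let $\lambda$ be a word with an entry $\lambda_i\notin\Lambda_0$, and let $g\in T\wr Q$. Since $K$ is transitive on the $X$-orbit of $\lambda_i$, we have $T=T_{\lambda_i}K$, and so $\theta(T_{\lambda_i})=A$. Choose $x\in T_{\lambda_i}$ with $\theta(x)=-\Theta(g)$, and let $h\in T^r$ have $x$ in coordinate $i$ and $1$ elsewhere. Then $hg\in G_Q$ and $\lambda^{hg}=\lambda^g$. This proves (ii).

For (iii), write the given permutation of $A$ in the form \eqref{eq:affine}. By (S1) we may choose $x_1\in X$ inducing this permutation, and $x_2,\dots,x_r\in X$ inducing $\alpha$. Then $x=(x_1,\dots,x_r)$ satisfies $\Pi(\lambda^x)=\Pi(\lambda)^\alpha+b$ for all $\lambda\in\Lambda_0^r$, as required.
\end{proof}

Kisielewicz's argument for $V_4$ now applies to every $G_Q$.

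\begin{prop}\label{obstruction}
Let $f$ be a $G_Q$-invariant function on $\Lambda^r$ that takes fewer than $|A|$ values. Then $f$ is invariant under an element of $X^r$ that interchanges two distinct $G_Q$-orbits.
\end{prop}

\begin{proof}
By Proposition~\ref{orbits}(i), $f$ is constant on each $\Gamma_a$, so there are $a\ne b$ such that $f$ takes the same value on $\Gamma_a$ and $\Gamma_b$. By Proposition~\ref{orbits}(iii), some $x\in X^r$ interchanges these two sets and preserves every other $\Gamma_c$. By Proposition~\ref{orbits}(ii), $x$ also preserves every $G_Q$-orbit outside $\Lambda_0^r$. Hence $x$ preserves $f$.
\end{proof}

To show that our groups are closed, we recover $G_Q$ from the sets $\Gamma_a$. As in \cite{RT}, the argument compares words that agree in all but one coordinate.

\begin{lem}\label{cancel}
Let $Y$ be a group that acts on $\Lambda$ and preserves $\Lambda_0$. Suppose that $g=(y_1,\dots,y_r)\sigma\in Y\wr S_r$ preserves each $\Gamma_a$. Then there are $a_1,\dots,a_r\in A$ with sum zero such that
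\[
\pi(\lambda^{y_i})=\pi(\lambda)+a_i\qquad(\lambda\in\Lambda_0,\ i\in[r]).
\]
In particular, if every $y_i$ lies in $X$ and $\sigma\in Q$, then $g\in G_Q$.
\end{lem}

\begin{proof}
For $\lambda\in\Lambda_0$, put $\delta_i(\lambda)=\pi(\lambda^{y_i})-\pi(\lambda)$. Permuting the entries of a word does not change $\Pi$, so the hypothesis gives
\[
\delta_1(\lambda_1)+\dots+\delta_r(\lambda_r)=0
\qquad\text{for all }(\lambda_1,\dots,\lambda_r)\in\Lambda_0^r.
\]
Subtracting these equations for two words that differ only in coordinate $i$ shows that $\delta_i$ is constant. Call its value $a_i$; then $a_1+\dots+a_r=0$. If $y_i\in X$, then $y_i\in T$ and $\theta(y_i)=a_i$, which gives the last assertion.
\end{proof}

We also use two standard facts about the product action. The \emph{Hamming graph} on $\Delta^r$ joins two points when they differ in exactly one coordinate. See \cite[Theorem~9.2.1]{BCN} for part (i) below and \cite[Lemma~2.7A]{DM} for part (ii).

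\begin{lem}\label{standard}
Let $|\Delta|\ge3$ and $r\ge2$.
\begin{enumerate}
\item[(i)] The automorphism group of the Hamming graph on $\Delta^r$ is $\Sym(\Delta)\wr S_r$.
\item[(ii)] If $H\le S_r$ is transitive, then $\Sym(\Delta)\wr H$ is primitive on $\Delta^r$.
\end{enumerate}
\end{lem}

\section{An infinite family of transitive counterexamples}\label{sec:boolean}

Let $|\Delta|=4$, let $X=\Sym(\Delta)$ and $\Lambda=2^\Delta$, and let $\Lambda_0$ be the set of $2$-subsets of $\Delta$. Label the three partitions of $\Delta$ into two pairs by the elements of $A=\Z/3\Z$. For $U\in\Lambda_0$, let $\pi(U)$ be the label of $\{U,\Delta\setminus U\}$.

\begin{lem}\label{booleanseed}
The pair $(\Lambda_0,\pi)$ is a seed, with $K=V_4$ and $T=A_4$.
\end{lem}

\begin{proof}
The action on the three partitions is the usual surjection $S_4\to S_3$. Its kernel is $V_4$, and the preimage of $C_3$ is $A_4$. Since $V_4$ is transitive on $\Delta$, it is transitive on the subsets of each of the sizes $0$, $1$, $3$ and $4$, and it maps each $2$-subset to its complement.
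\end{proof}

For $Q\le S_r$, let $G_Q$ be the group \eqref{eq:group}, acting on $\Omega=\Delta\times[r]$. We call the sets $\Delta\times\{i\}$ \emph{blocks}, and identify $2^\Omega$ with $\Lambda^r$. Thus $\Lambda_0^r$ consists of the sets that meet every block in exactly two points.

\begin{thm}\label{thm:boolean}
Let $r\ge1$, and let $Q\le S_r$ be $3$-representable. Then $G_Q$ is a permutation group of degree $4r$ that is $3$-representable but not $2$-representable. It is transitive if $Q$ is transitive.
\end{thm}

\begin{proof}
The last assertion holds because $G_Q$ contains $V_4\wr Q$. Suppose that $G_Q=S(f)$, where $f$ takes at most two values. By Proposition~\ref{obstruction}, $S(f)$ contains an element that interchanges two distinct $G_Q$-orbits. This is impossible, so $G_Q$ is not $2$-representable.

It remains to represent $G_Q$ with three values. If $r=1$, then $G_Q=V_4$ is the symmetry group of the function that equals $\pi$ on $2$-subsets and $0$ elsewhere. So assume that $r\ge2$. Choose $h:2^{[r]}\to A$ with $S(h)=Q$, and define $f:2^\Omega\to A$ by
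\[
f(U)=\begin{cases}
\Pi(U)&\text{if $U$ meets every block in exactly two points},\\
h(I)&\text{if $U=\Delta\times I$ for some $I\subseteq[r]$},\\
1&\text{if $U$ is a $2$-subset of a block},\\
0&\text{otherwise}.
\end{cases}
\]
The first three cases are disjoint because $r\ge2$. Each case is preserved by $X\wr S_r$, and $f$ is $G_Q$-invariant by Proposition~\ref{orbits}(i) and the choice of $h$.

Let $g\in S(f)$. The sets in the first case have size $2r\ge4$, and those in the second have size divisible by $4$. So the sets of size two with value $1$ are precisely the $2$-subsets of blocks. It follows that $g$ permutes the blocks, and we may write $g=(x_1,\dots,x_r)\sigma\in X\wr S_r$. The second case of the definition gives $\sigma\in S(h)=Q$, and the first shows that $g$ preserves each $\Gamma_a$. By Lemma~\ref{cancel}, $g\in G_Q$. Hence $S(f)=G_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
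Apply Theorem~\ref{thm:boolean} with $r=n/4$ and $Q=S_r$. This group is transitive, and is the symmetry group of a constant function.
\end{proof}

Identifying $\Delta$ with $\F_4$ identifies $T$ with $\AGL_1(4)$, and $\theta$ with the multiplier of an affine map. This gives the description of $G_{S_r}$ in the introduction.

\begin{proof}[Proof of Theorem~\ref{manythm}]
The group induced by $G_Q$ on the blocks is $Q$, and the kernel of this action lies in the metabelian group $A_4^r$. By Frucht's theorem \cite{F}, every finite group is isomorphic to the automorphism group $Q\le S_r$ of a finite graph with vertex set $[r]$. The indicator function of the edge set shows that $Q$ is $2$-representable, so (i) follows from Theorem~\ref{thm:boolean}.

For (ii), let $n=4r$ with $r\ge2$, and let $t=\lfloor r/2\rfloor$. Put
\[
E=\langle(1\,2),(3\,4),\dots,(2t-1\ \,2t)\rangle\le S_r.
\]
We claim that every subgroup $Q$ of $E$ is $3$-representable. Define $h$ on $2^{[r]}$ by giving the value $1$ to the sets $[2i]$ for $1\le i\le t$, the value $2$ to the $Q$-images of $J=\{1,3,\dots,2t-1\}$, and the value $0$ to all other sets. The first two families are disjoint, since no image of $J$ contains both $1$ and $2$. Clearly $Q\le S(h)$. Conversely, an element of $S(h)$ fixes each set $[2i]$, as these sets have different sizes, and so lies in $E$. It maps $J$ to a $Q$-image of $J$, and the stabiliser of $J$ in $E$ is trivial, so it lies in $Q$. This proves the claim.

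Counting the graphs of linear maps $\F_2^{\lfloor t/2\rfloor}\to\F_2^{\lceil t/2\rceil}$ shows that $E\cong C_2^t$ has at least $2^{\lfloor t^2/4\rfloor}=2^{n^2/256-O(n)}$ subgroups $Q$. They give distinct groups $G_Q$, all of which lie in $\mathcal E$ by Theorem~\ref{thm:boolean}. A conjugacy class of subgroups of $S_n$ has at most $n!=2^{o(n^2)}$ members, and (ii) follows.
\end{proof}

It matters that only one orbit splits. The subgroup $V_4\wr S_r$ of $G_{S_r}$ splits many orbits when $r\ge2$, and two of them are already enough to remove the obstruction.

\begin{prop}\label{fullwreath}
For $r\ge2$, the group $V_4\wr S_r$ of degree $4r$ is a relation group.
\end{prop}

\begin{proof}
Let $\mathcal R$ consist of the $2$-subsets $U$ of blocks with $\pi(U)\ne0$, together with the sets $U\cup\{\omega\}$ where $U$ is a $2$-subset of a block, $\pi(U)=1$, and $\omega$ lies in a different block. This family is invariant under $V_4\wr S_r$. Its members of size two form a $4$-cycle on each block. So a permutation preserving $\mathcal R$ has the form $(x_1,\dots,x_r)\sigma\in X\wr S_r$, where each $x_i$ fixes the label $0$. The members of size three force each $x_i$ to fix the label $1$ as well. Thus $x_i\in V_4$ for all $i$.
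\end{proof}

\section{An infinite family of affine $2$-closed groups}\label{sec:affine}

We now apply Section~\ref{sec:prelim} in product action. A \emph{$k$-coloured digraph} on $\Omega$ is a function on $\Omega^2$ with at most $k$ values, so an ordinary digraph is $2$-coloured.

Let $q\in\{2,3\}$, let $\Delta=\F_q^2$, and let $X=\AGL_2(q)$ act on $\Lambda=\Delta^2$. Let $\Lambda_0$ be the set of pairs of distinct points. Label the $q+1$ directions in the plane $\Delta$ by the elements of $A$, where $A=C_3$ if $q=2$ and $A=C_2^2$ if $q=3$. For $(u,v)\in\Lambda_0$, let $\pi(u,v)$ be the label of the direction of $v-u$. These are familiar examples of totally symmetric colourings of complete graphs, in the sense of \cite{GK09}.

\begin{lem}\label{affineseed}
The pair $(\Lambda_0,\pi)$ is a seed. Moreover, every permutation of $\Delta$ that permutes the fibres of $\pi$ lies in $X$.
\end{lem}

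\begin{proof}
The group induced on directions is $\PGL_2(q)$, which is $S_{q+1}$ for these values of $q$. The kernel $K$ consists of the maps $v\mapsto cv+w$ with $c\in\F_q^\times$ and $w\in\Delta$. It is transitive on the pairs with a given direction, and on the diagonal, which is the only other $X$-orbit. This proves (S1) and (S2).

If $q=2$, then $X=\Sym(\Delta)$. If $q=3$, then three distinct points $u,v,w$ form a line if and only if $\pi(u,v)=\pi(u,w)$. So a permutation that permutes the fibres is a collineation, and every collineation of the affine plane over $\F_3$ lies in $\AGL_2(3)$.
\end{proof}

Let $L_{q,r}$ be the group \eqref{eq:group} for this seed with $Q=S_r$, acting on $V=\Delta^r$. The case $q=2$ of the next theorem proves Theorem~\ref{digraphthm}(i).

\begin{thm}\label{thm:affine}
For $q\in\{2,3\}$ and $r\ge3$, the group $L_{q,r}$ is a primitive $2$-closed affine group of degree $q^{2r}$ and rank $r+q+1$. It is not the automorphism group of any $q$-coloured digraph.
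\end{thm}

\begin{proof}
Write $L=L_{q,r}$. The orbitals of $X\wr S_r$ are given by the number of coordinates in which two points differ. By Proposition~\ref{orbits}, the orbitals of $L$ are therefore the sets of pairs differing in exactly $j$ coordinates, for $0\le j<r$, together with the $q+1$ sets $\Gamma_a$. The group $L$ consists of affine maps of $V$, and it contains all translations because it contains $K^r$. So it is transitive of rank $r+q+1$.

To prove primitivity, we show that the stabiliser $L_0$ of the zero vector is irreducible on $V$. The \emph{weight} of a vector is its number of nonzero coordinates in $\Delta$. The vectors of a given weight less than $r$ form one $L_0$-orbit, and two vectors of weight $r$ lie in the same orbit when the labels of the directions of their coordinates have the same sum.

Let $W$ be a nonzero $L_0$-invariant subspace. Suppose that $w\in W$ has weight $r$, and choose $b\in A\setminus\{0\}$. Replace the first two coordinates of $w$ by nonzero vectors whose labels are increased by $b$ and $-b$, respectively. The resulting vector $w'$ lies in the orbit of $w$, and $w-w'\in W$ has weight $2<r$. So in any case $W$ contains a nonzero vector $v$ of weight less than $r$. Changing one nonzero coordinate of $v$ to a different nonzero vector gives another element of its orbit, and the difference has weight $1$. Hence $W$ contains every vector of weight $1$, and $W=V$.

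Next, let $g\in\Sym(V)$ preserve every orbital of $L$. Then $g$ preserves the Hamming graph, so Lemma~\ref{standard}(i) gives $g=(y_1,\dots,y_r)\sigma\in\Sym(\Delta)\wr S_r$. By Lemma~\ref{cancel}, each $y_i$ permutes the fibres of $\pi$, so $y_i\in X$ by Lemma~\ref{affineseed}. The last assertion of Lemma~\ref{cancel} now gives $g\in L$. Thus $L$ is $2$-closed.

Finally, $|A|=q+1$. By Proposition~\ref{obstruction}, every $L$-invariant $q$-coloured digraph has an automorphism that interchanges two orbitals of $L$, and so lies outside $L$.
\end{proof}

\section{An infinite family of $2$-closed groups of product type}\label{sec:product}

Every transitive counterexample to Conjecture~\ref{gkconj} yields primitive groups of product type with the corresponding property for digraphs.

\begin{thm}\label{thm:product}
Let $H\le S_n$ be transitive and orbit closed, and suppose that $H$ is not a relation group. For $m\ge5$, let $M=S_m\wr H$ act on $[m]^n$ in product action. Then $M$ is a primitive $2$-closed group of product type that is not the automorphism group of any digraph. Its rank is the number of $H$-orbits on $2^{[n]}$.
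\end{thm}

\begin{proof}
Since $H$ is not a relation group, we have $n\ge2$. By Lemma~\ref{standard}(ii), $M$ is primitive. Its socle is $A_m^n$, and it is of product type.

For $u,v\in[m]^n$, let $d(u,v)\subseteq[n]$ be the set of coordinates in which $u$ and $v$ differ. Every subset of $[n]$ occurs as $d(u,v)$, and the base group $S_m^n$ is transitive on the pairs with a given value of $d$. So $d$ induces a bijection from the orbitals of $M$ to the $H$-orbits on $2^{[n]}$. This gives the rank.

A permutation preserving every orbital of $M$ preserves the Hamming graph, and so lies in $S_m\wr S_n$ by Lemma~\ref{standard}(i). Its image in $S_n$ preserves every $H$-orbit on subsets, and therefore lies in $H$. Hence $M$ is $2$-closed.

The arc set of an $M$-invariant digraph is $\{(u,v)\mid d(u,v)\in\mathcal R\}$ for some $H$-invariant family $\mathcal R\subseteq2^{[n]}$. The stabiliser $H'$ of $\mathcal R$ in $S_n$ is a relation group containing $H$, so $H'>H$. The digraph is invariant under $S_m\wr H'$, which properly contains $M$.
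\end{proof}

Take $H$ to be the group $G_{S_r}$ of Section~\ref{sec:boolean}. The orbits of $S_4\wr S_r$ on subsets correspond to the multisets of size $r$ with entries in $\{0,1,2,3,4\}$, and exactly one of them splits under $H$, into three. So $M$ has rank $\binom{r+4}{4}+2$, which proves Theorem~\ref{digraphthm}(ii).

\section{An upper bound on the number of values}\label{sec:upper}

We finish with an elementary bound related to Question~\ref{threeq}. It is attained by $V_4$.

\begin{prop}\label{upper}
Every orbit closed group of degree $n$ is $(\lfloor n/2\rfloor+1)$-representable.
\end{prop}

\begin{proof}
Let $G\le\Sym(\Omega)$ be orbit closed with $|\Omega|=n$. Put $k=\lfloor n/2\rfloor+1$, and note that $k^2\ge n$. For a nonempty set $U\subseteq\Omega$, let $\partial U$ be the set of $G$-orbits of the sets $U\setminus\{u\}$ with $u\in U$. It depends only on the $G$-orbit of $U$. Let $|U|=j$ and fix $u\in U$. If $\partial U'=\partial U$, then some $G$-image of $U'$ is one of the $n-j+1$ sets of size $j$ that contain $U\setminus\{u\}$. So at most $n-j+1$ orbits on $j$-sets share a value of $\partial$.

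We can therefore choose a $G$-invariant function $e$ on the sets of size $j$, for $1\le j\le n/2$, that separates distinct orbits with the same value of $\partial$. Its values may be taken in $[k]^2$ when $j<n/2$, and in $[k]$ when $j=n/2$. Define a $G$-invariant function $f:2^\Omega\to[k]$ by $f(\varnothing)=f(\Omega)=1$ and
\[
\bigl(f(U),f(\Omega\setminus U)\bigr)=e(U)\quad\text{if }0<|U|<n/2,
\qquad
f(U)=e(U)\quad\text{if }|U|=n/2.
\]

Let $g\in S(f)$, so that $g$ preserves $e$. We show by induction on $j\le n/2$ that $g$ preserves each $G$-orbit on $j$-sets. This is clear for $j=0$. If it holds for $j-1$ and $|U|=j$, then $\partial(U^g)=\partial U$ and $e(U^g)=e(U)$, so $U^g$ lies in the orbit of $U$. Taking complements, we see that $g$ preserves every $G$-orbit on $2^\Omega$. Since $G$ is orbit closed, $g\in G$. Thus $S(f)=G$.
\end{proof}

\end{document}
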